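\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Isomorphisms between twisted Leavitt path algebras]{Isomorphisms between twisted Leavitt path algebras}
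\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field. For each finite graph $E$ whose Leavitt path algebra $L_K(E)$ is purely infinite simple, we produce a
locally inner automorphism of $L_K(E)_0$ in such a way that the resulting twisted algebras are classified up to
isomorphism by $K_0$ and the class of the identity. Thus the algebraic analog of the Kirchberg--Phillips theorem holds
after a twist, and the twist can be taken to be trivial on any prescribed finite set. In particular, $L_2$ and its Cuntz
splice have isomorphic twists. The same twisted algebras are classified up to graded isomorphism by their pointed graded
Grothendieck groups.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$, and for a finite graph $E$ let $L(E)$ denote the Leavitt path algebra of $E$ over $K$. The graph with one
vertex and $n\geq 2$ loops gives the Leavitt algebra $L_n$. Abrams, \'Anh and Pardo proved in \cite{AAP} that
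${\rm M}_d(L_n)\cong L_n$ exactly when $\gcd(d,n-1)=1$, and deduced that the algebras ${\rm M}_d(L_n)$ are classified by the
pair $(K_0,[1])$. They asked whether the classification theorem of Kirchberg and Phillips \cite{P} has a counterpart in
algebra. The problem is now usually put as follows (see \cite{CH}).

\begin{center}
Are purely infinite simple Leavitt path algebras of finite graphs\\ classified up to isomorphism by $(K_0,[1])$?
\end{center}

Abrams, Louly, Pardo and Smith \cite{ALPS} obtained an isomorphism under the additional hypothesis that the numbers
$\det(I-A_E)$ agree, where $A_E$ is the adjacency matrix. For C$^*$-algebras this hypothesis is unnecessary, by a theorem of
R{\o}rdam \cite{R}. In algebra, Corti\~nas and Montero \cite{CM} removed it at the price of replacing isomorphism by polynomial
homotopy equivalence.

There is a parallel question, due to Hazrat \cite{Hz1}, in which the canonical $\Z$-grading is taken into account.

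\begin{center}
Are these algebras classified up to graded isomorphism\\ by the ordered $\Z[t^{\pm1}]$-module $K_0^{\rm gr}$ and the class $[1]$?
\end{center}

Bilich and Dor-On \cite{BD} recently showed that the answer to the second question is negative. Ara and Pardo \cite{AP} had
earlier shown that, for graphs without sinks or sources, it is positive up to a twist: if the graded invariants of $E$ and
$F$ agree, then $L(F)$ is graded isomorphic to an algebra $L^{\theta}(E)$, obtained by twisting $L(E)$ with a locally inner
automorphism $\theta$ of $L(E)_0$. Such a twist changes neither the zero component nor the graded Grothendieck group. For that
very reason their theorem does not apply to the first question, since graphs with the same graded Grothendieck group have
the same determinant.

Our main result, Theorem \ref{Main}, is that twisting gives an affirmative answer to both questions at once. We choose one
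locally inner automorphism $\theta_E$ for each graph $E$ in the class, and prove that
$$L^{\theta_E}(E)\cong L^{\theta_F}(F)\quad\Longleftrightarrow\quad (K_0(L(E)),[1])\cong (K_0(L(F)),[1]).$$
There is no hypothesis on the determinant or on the field. The same algebras are classified up to Morita equivalence by
$K_0$, and up to graded isomorphism by Hazrat's invariant. Moreover, $\theta_E$ can be taken to fix any given finite subset of
$L(E)_0$. We do not decide the first question for the untwisted algebras.

For each possible $K_0$ group we construct a single algebra with infinitely many commuting $\Z$-gradings, one for each of the
relevant graphs (Theorem \ref{OneAlgebra}). Sections \ref{search} and \ref{modules} build its graded $K$-theory: ordered
modules over Laurent polynomial rings in several variables, which are direct limits of free ordered modules no matter which
variable is forgotten. The tools are Handelman's theorem on positive polynomials \cite{Ha} and a version of Shen's criterion
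\cite{EHS}. Section \ref{maintheorem} passes from the modules to the algebra, by an intertwining in the manner of Elliott which
runs through Bergman's universal rings \cite{B}.

\section{Notation and basic concepts}\label{basics}

All algebras are $K$-algebras with local units, and homomorphisms need not be unital. We have $0\in\N$. Grading groups are
free abelian and are written multiplicatively. We identify $\Z$ with $\langle t\rangle$, but keep the notation $R_n$ for the
components of a $\Z$-graded algebra. An element is \emph{neutral} if it is homogeneous of trivial degree.

An $\N[\Gamma]$-module is an abelian monoid $\cM$ with an action of the group $\Gamma$. For a subgroup $\Gamma'$, we write
$\cM/\Gamma'$ for the quotient by the relations $\gamma x=x$ ($\gamma\in\Gamma'$). The monoid of finitely generated projective
right $R$-modules is $V(R)$. If $R$ is $\Gamma$-graded, its graded analog $V^{\Gamma}(R)$ is an $\N[\Gamma]$-module, on which
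$\gamma$ acts by multiplying all degrees by $\gamma$. For neutral idempotents $e,f$ we have
\begin{equation}\label{shift}
[f]=\gamma[e]\iff yx=e\ \text{ and }\ xy=f\ \text{ for some } x\in fR_{\gamma}e,\ y\in eR_{\gamma^{-1}}f .
\end{equation}
If $R$ is strongly $\Z$-graded then $V^{\Z}(R)\cong V(R_0)$, by Dade's theorem (see \cite{Hz2}).

A \emph{graded matricial} algebra is a finite product of algebras ${\rm M}_n(K)$ with homogeneous matrix units. For such an
algebra $B$, the module $V^{\Gamma}(B)$ is free, with one generator for each factor, and $V(B)=V^{\Gamma}(B)/\Gamma$. A
(graded) \emph{ultramatricial} algebra is a direct limit of a sequence of (graded) matricial algebras.

Let $A$ be a primitive $n\times n$ matrix over $\N$ with Perron eigenvalue $\lambda>1$. We let $M_A$ be the quotient of the
module of rows $\Z[t^{\pm1}]^n$ by the rows of $I-tA$, and we let $M_A^+$ be the image of $\N[t^{\pm1}]^n$. A positive column
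$\omega$ with $A\omega=\lambda\omega$ defines
$$\tau_A:M_A\to\R,\qquad v(t)\mapsto v(\lambda^{-1})\,\omega .$$
By the Perron--Frobenius theorem, $M_A^+=\{0\}\cup\{x\mid \tau_A(x)>0\}$. The group $\tau_A(M_A)$ is dense in $\R$, because it is
nonzero and closed under multiplication by $\lambda^{-1}$.

We call a finite graph $E$ \emph{admissible} if $L(E)$ is purely infinite simple.

\begin{proposition}\label{Basicprops}
For each admissible graph $E$ there are a matrix $A$ as above and an integer $p\geq1$ with the following properties.
\begin{enumerate}
\item $L(E)$ is strongly graded, $L(E)_0$ is ultramatricial, and
$$V^{\Z}(L(E))\cong M_A^+\oplus tM_A^+\oplus\dots\oplus t^{p-1}M_A^+,$$
where $t^p$ acts on each summand by the given action of $t$ on $M_A^+$.
\item Forgetting the grading identifies $V(L(E))$ with $M_A^+/\Z$. The nonzero elements of this monoid map bijectively onto
$K_0(L(E))=M_A/(t-1)M_A$.
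\end{enumerate}
If $A_E$ is primitive one can take $A=A_E$ and $p=1$.
\end{proposition}
\begin{proof}
These facts are standard; see \cite{AAS}, \cite{Hz2}. The graph has no sinks, and it has exactly one strongly connected component
containing a cycle. This component is not a single cycle, and no edge leaves it. The module $V^{\Z}(L(E))$ is generated by the
vertices, subject to the relations $v=t\sum_{s(e)=v}r(e)$. Let $p$ be the period of the component and $C$ one of its cyclic
classes. Eliminating the vertices outside $C$ gives (1), with $A$ the restriction of $A_E^p$ to $C$. Statement (2) follows from
\cite{AMP} and \cite{AGP}.
\end{proof}

In particular $V^{\Z}(L(E))$ is cancellative, so it carries the same information as the ordered module $K_0^{\rm gr}(L(E))$.

An invertible bimodule $X$ over a unital algebra $B$ determines a strongly graded algebra $\bigoplus_{n\in\Z}X^{\otimes n}$. Every
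strongly $\Z$-graded algebra $S$ with $S_0=B$ is of this form, with $X=S_1$.

\begin{definition}
An automorphism $\theta$ of $L(E)_0$ is \emph{locally inner} if on each finite subset it agrees with an inner automorphism. The
\emph{twist} $L^{\theta}(E)$ is the strongly graded algebra determined by the bimodule $L(E)_1$ with the new left action
$b\cdot x=\theta(b)x$.
\end{definition}

If $E$ has no sources then $L(E)$ is a corner skew Laurent polynomial ring $L(E)_0[t_+,t_-;\phi]$ in the sense of \cite{AGGP},
and $L^{\theta}(E)=L(E)_0[t_+,t_-;\theta^{-1}\phi]$. These are the algebras studied in \cite{AP}, and the idea of the next lemma
comes from that article.

\begin{lemma}\label{recognize}
Let $E$ be admissible. Let $S$ be a unital strongly $\Z$-graded algebra such that $S_0$ is ultramatricial and
$(V^{\Z}(S),[S])\cong(V^{\Z}(L(E)),[L(E)])$. Then $S$ is graded isomorphic to a twist of $L(E)$.
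\end{lemma}
\begin{proof}
Write $L=L(E)$. By Elliott's theorem (\cite{G}, Chapter 15) the given isomorphism $V(S_0)\cong V(L_0)$ is induced by an algebra
isomorphism, which we use to identify $S_0$ with $L_0$. Tensoring with $S_1$ and tensoring with $L_1$ both act on $V(L_0)$ as
$t^{-1}$. So the invertible bimodule $S_1\otimes_{L_0}L_{-1}$ acts trivially on $V(L_0)$. It is therefore isomorphic to $L_0$ as a
right module, and its left action is given by an automorphism $\theta$ which is trivial on $V(L_0)$. Such an automorphism is
locally inner (\cite{G}, Lemma 15.23). Tensoring with $L_1$ shows that $S_1$ is the bimodule defining $L^{\theta}(E)$.
\end{proof}

\section{The search for an appropriate ordered module}\label{search}

We first explain what we are looking for. Suppose that an algebra is graded by $\langle t_1,t_2\rangle$, and that each of the two
associated $\Z$-gradings is strong, with a zero component which is graded ultramatricial for the other variable. Its monoid $\cM$
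of graded projectives is then a direct limit of free $\N[t_1^{\pm1}]$-modules, and also of free $\N[t_2^{\pm1}]$-modules. The
invariants of the two $\Z$-gradings are $\cM/\langle t_2\rangle$ and $\cM/\langle t_1\rangle$. We will see in Section
\ref{maintheorem} that modules of this kind are all that is needed. In this section we give a way to recognize them.

Let $\Delta$ be free abelian on $z_1,\dots,z_d$, where $d\geq0$, and regard $\Z[\Delta]$ as a ring of functions on $X=\R_{>0}^d$. Put
$$\bP=\{f/h\mid f,h\in\N[\Delta]\setminus\{0\}\},\qquad \bA=\{f/h\mid f\in\Z[\Delta],\ h\in\N[\Delta]\setminus\{0\}\}.$$
We topologize the continuous real functions on $X$ by taking the sets $\{f\mid |f|\leq q\}$, for $q\in\bP$, as basic neighborhoods
of $0$.

\begin{definition}
We let $\cF$ denote the closure of $\bA$. We write $f\gg0$ if $f\in\cF$ and $q\leq f\leq Cq$ for some $q\in\bP$ and some constant $C$.
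\end{definition}

We need the following theorem of Handelman (\cite{Ha}; see also \cite{dAT}). For a nonzero real Laurent polynomial $f$ and
$u\in\R^d$, let $f_u$ be the sum of those terms of $f$ whose exponent vectors have the largest inner product with $u$.
\emph{If $f_u$ is strictly positive on $X$ for every $u$, including $u=0$, then there is a nonzero $h$ with nonnegative
coefficients such that $hf$ has nonnegative coefficients.} If $f\in\Z[\Delta]$ we can take $h\in\N[\Delta]$, since the conditions
on the coefficients of $h$ are homogeneous linear inequalities over $\Z$.

\begin{lemma}\label{functions}
$\mbox{ }$
\begin{enumerate}
\item $\cF$ is a ring, and it contains the space $C_c(X)$ of compactly supported continuous functions.
\item If $\rho\in\bA$ and $\rho\gg0$, then $\rho\in\bP$.
\item The set $\{f\mid f\gg0\}$ is open in $\cF$, and is closed under sums, products and inverses.
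\item If $f\gg0$, and $f'$ is continuous, strictly positive and equal to $f$ outside a compact set, then $f'\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each element of $\cF$ is bounded in absolute value by an element of $\bP$. So multiplication is continuous and $\cF$ is a ring.
Let $\pi=1+\sum_l(z_l+z_l^{-1})$. The elements of $\bA$ which vanish at infinity form a $\mathbb{Q}$-algebra containing $1/\pi$ and
each $z_l/\pi^2$. By the Stone--Weierstrass theorem they approximate $c/q$ uniformly, for any $c\in C_c(X)$ and $q\in\bP$. Hence
$c\in\cF$.

(2) We may assume that $\rho=f\in\Z[\Delta]$, with $q\leq f\leq Cq$. Fix $u\in\R^d$, and evaluate at the point $(x_le^{su_l})_l$,
where $x\in X$ and $s\to\infty$. Then $q$ is asymptotic to a positive multiple of $e^{ms}$, and $f=e^{m's}(f_u(x)+o(1))$, where $m$
and $m'$ do not depend on $x$. Choosing $x$ with $f_u(x)\neq0$ gives $m=m'$. It follows that $f_u(x)>0$ for all $x$, and
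Handelman's theorem applies.

(3) Only the assertion about inverses needs comment. Suppose $q\leq f\leq Cq$, and let $\rho\in\bA$ satisfy
$|f-\rho|\leq q'\leq q/2$. Then $\rho\in\bP$ by (2), and $|1/f-1/\rho|\leq 2q'/q^2$. So $1/f\in\cF$, and $1/f\gg0$.

(4) This follows from (1).
\end{proof}

For the rest of this section, $\cG$ is a countable flat $\Z[\Delta]$-module and $\tau:\cG\to\cF$ is a $\Z[\Delta]$-linear map with
dense image. We put
$$\cG^+=\{0\}\cup\{x\in\cG\mid \tau x\gg0\}.$$
We have $\cG=\cG^+-\cG^+$: if $|\tau x|\leq q$ and $|\tau y-3q|\leq q$, then $y$ and $x+y$ are both in $\cG^+$. The next statement is
Shen's criterion \cite{EHS} with a group action; see \cite{V} for the general theory of such modules.

\begin{proposition}\label{Shen}
Let $x$ be a column with entries in $\cG^+$, and let $a$ be a matrix over $\Z[\Delta]$ with $ax=0$. Then $x=Wx'$ for a column $x'$
with entries in $\cG^+$ and a matrix $W$ over $\N[\Delta]$ with $aW=0$.
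\end{proposition}
\begin{proof}
A zero entry of $x$ can be given a zero row in $W$, so we assume that all entries of $\tau x$ are $\gg0$. By flatness,
$x=\sum_{k=1}^s v_ky_k$, where $y_k\in\cG$ and the $v_k$ are columns over $\Z[\Delta]$ with $av_k=0$.

Choose $q\in\bP$ so small that all entries of $\sum v_kf_k$ are $\gg0$ whenever $f_k\in\cF$ and $|f_k-\tau y_k|\leq q$. Next choose
$\rho_k\in\bA$ with
$$\frac{q}{8s}\leq \tau y_k-\rho_k\leq\frac{q}{4s},$$
and put $w_0=\sum v_k\rho_k$. By Lemma \ref{functions}(2), the entries of $w_0$ and of each $w_0+qv_k$ lie in $\bP$. So there is a
nonzero $h\in\N[\Delta]$ such that $p_k=h\rho_k$ lies in $\Z[\Delta]$, while $c=hq$ and the entries of $w=hw_0$ and of each $w+cv_k$
are nonzero elements of $\N[\Delta]$. We multiply $h$ by a further element of $\N[\Delta]$, with large support and large coefficients,
to ensure that the constant term of $c$ is at least $4$ and that each $w+v_k$ has its entries in $\N[\Delta]$.

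Consider the following elements of $\cF$:
$$\phi_0=\frac1h,\qquad \phi_k=\frac1h\Big(\frac{\tau y_k-\rho_k}{q}-\frac1{4sc}\Big),\qquad
\psi_k=\tau y_k-p_k\phi_0-c\phi_k=\frac1{4sh}.$$
For $k\geq1$ we have $1/(16s)\leq h\phi_k\leq1/(4s)$. Hence $\phi_k$, $\psi_k$ and $\phi_0-\sum_{k\geq1}(\phi_k+\psi_k)$ are all
$\gg0$. Choose $y_0,\zeta_k\in\cG$ with $\tau y_0$ close to $\phi_0$ and $\tau\zeta_k$ close to $\phi_k$, and put
$\eta_k=y_k-p_ky_0-c\zeta_k$. If the approximations are close enough then $\zeta_k$, $\eta_k$ and $y_0-\sum(\zeta_k+\eta_k)$ lie in
$\cG^+$, by Lemma \ref{functions}(3). Finally,
$$x=w\Big(y_0-\sum_k(\zeta_k+\eta_k)\Big)+\sum_k(w+cv_k)\zeta_k+\sum_k(w+v_k)\eta_k ,$$
and $a$ annihilates each of the columns $w$, $w+cv_k$, $w+v_k$.
\end{proof}

\begin{corollary}\label{quotients}
$\mbox{ }$
\begin{enumerate}
\item $\cG^+$ is the direct limit of a sequence of finitely generated free $\N[\Delta]$-modules.
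\item Let $\Delta'$ be generated by some of the $z_l$. Let $J$ be the ideal of $\Z[\Delta]$ generated by the corresponding elements
$z_l-1$, and let $X'\subseteq X$ be their common zero set. Then $\cG^+/\Delta'\to\cG/J\cG$ is injective. Its image consists of $0$
and the classes of those $y$ for which $\tau y|_{X'}\gg0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Given a column $x$ over $\cG^+$, apply Proposition \ref{Shen} to a matrix $a$ whose rows generate all relations among the entries
of $x$; this is possible since $\Z[\Delta]$ is noetherian. Append to $x'$ the next element in an enumeration of $\cG^+$, and repeat.

(2) Suppose $x_1,x_2\in\cG^+$ and $x_1-x_2\in J\cG$. Then $x_1-x_2$ is a combination of elements of $\cG^+$ with coefficients in $J$.
Apply Proposition \ref{Shen} to this relation. The rows of $W$ belonging to $x_1$ and $x_2$ are congruent modulo $J$, so they have
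the same image over $\N[\Delta/\Delta']$. Hence $x_1=x_2$ in $\cG^+/\Delta'$.

Clearly $f\gg0$ implies $f|_{X'}\gg0$. Conversely, suppose that $q\leq\tau y\leq Cq$ on $X'$, where $q\in\bP$ does not involve the
generators of $\Delta'$. Choose $\rho\in\bA$ with $|\tau y-\rho|\leq q/4$ on $X$, and obtain $\rho_0$ from $\rho$ by setting these
generators equal to $1$. Then $\rho-\rho_0\in J\bA$, and
$$q/2\leq\tau y-(\rho-\rho_0)\leq (C+1)q\quad\text{on }X.$$
By density there is $y'\in J\cG$ with $\tau(y-y')\gg0$.
\end{proof}

\section{The modules $\cM_r$}\label{modules}

{\bf The following data are fixed from here until the end of the proof of Theorem \ref{OneAlgebra}.} We are given an abelian group $G$
and primitive matrices $A_1,A_2,\dots$ over $\N$, with Perron eigenvalues $\lambda_i>1$. We write $M_i=M_{A_i}$ and $\tau_i=\tau_{A_i}$.
For each $i$ we are given a surjection $\xi_i:M_i\to G$ with kernel $(t-1)M_i$.

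Let $\Gamma_r$ be free abelian on $t_1,\dots,t_r$, and for $i\leq r$ let $\Gamma_{r,i}$ be the subgroup generated by the $t_j$ with
$j\neq i$. Our goal in this section is the following.

\begin{theorem}\label{Modules}
There are countable $\N[\Gamma_r]$-modules $\cM_r$ ($r\geq1$) and monoid homomorphisms $\eps_i:\cM_r\to M_i^+$ ($i\leq r$) such that:
\begin{enumerate}
\item for each $i\leq r$, $\cM_r$ is the direct limit of a sequence of finitely generated free $\N[\Gamma_{r,i}]$-modules;
\item $\eps_i$ induces an isomorphism $\cM_r/\Gamma_{r,i}\cong M_i^+$, under which $t_i$ acts as $t$;
\item the map $\xi_i\eps_i:\cM_r\to G$ does not depend on $i$;
\item there are $\N[\Gamma_r]$-linear maps $\iota:\cM_r\to\cM_{r+1}/\langle t_{r+1}\rangle$ with $\eps_i\iota=\eps_i$ for $i\leq r$.
\end{enumerate}
\end{theorem}

The order on $\cM_r$ will come from functions on a hypersurface in $\R_{>0}^r$. We identify $\R_{>0}^r$ with $\R^r$ by taking
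logarithms. Differences of points, gradients and the supremum norm $\|\cdot\|$ refer to the logarithmic coordinates. We let $H$ be the
hyperplane $t_1\cdots t_r=1$, we let $\one$ be the point where all $t_j=1$, and we let $p_i$ be the point where $t_i=\lambda_i^{-1}$ and
all other $t_j=1$. We regard $\R_{>0}^r$ as the subset $t_{r+1}=1$ of $\R_{>0}^{r+1}$.

\begin{definition}
A subset $Y$ of $\R^r$ is \emph{spacelike} if there is $\delta>0$ such that $\max_i(x_i-y_i)\geq\delta\|x-y\|$ for all $x,y\in Y$. A
\emph{front} is a spacelike set which meets every line parallel to a coordinate axis.
\end{definition}

On a front, each coordinate is a Lipschitz function of the others. So omitting any one coordinate maps the front homeomorphically onto
$\R^{r-1}$. The next lemma is an instance of McShane's method of extending Lipschitz functions.

\begin{lemma}\label{McShane}
If $r\geq2$, then every nonempty spacelike set $Y$ is contained in a front.
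\end{lemma}
\begin{proof}
The function $\sigma(v)=\max_iv_i+(\delta/r)\sum_iv_i$ is subadditive, and $\sigma(x-y)\geq0$ for $x,y\in Y$. Therefore
$F(x)=\inf_{y\in Y}\sigma(x-y)$ is finite, vanishes on $Y$, and satisfies $F(x)-F(x')\leq\sigma(x-x')$. So $F$ is continuous, and it
increases at a rate of at least $\delta/r$ in each coordinate. Its zero set thus meets every line parallel to an axis. The zero set is
spacelike, because $\sigma$ is nonnegative on differences of its points and is negative on the compact set of unit vectors with no
positive coordinate.
\end{proof}

We now join the presentations of $M_1,\dots,M_r$ into a single matrix. For a square matrix $\Theta_r$ over $\Z[\Gamma_r]$, we write
$\cA_r$ for the quotient of the module of rows by the rows of $\Theta_r$.

\begin{proposition}\label{Theta}
For $r\geq1$ there are a square matrix $\Theta_r$ over $\Z[\Gamma_r]$, maps $\eps_i:\cA_r\to M_i$ ($i\leq r$), a front $\cP_r$, and a
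continuous column-valued function $\omega_r$ on $\cP_r$ with compact support $W_r$, such that the following hold.
\begin{enumerate}
\item[(a)] $\eps_i$ induces an isomorphism $\cA_r/\sum_{j\neq i}(t_j-1)\cA_r\cong M_i$, under which $t_i$ acts as $t$; and $\xi_i\eps_i$
does not depend on $i$.
\item[(b)] If nonzero elements of any field are substituted for all but one of the variables, then $\det\Theta_r$ remains a nonzero
Laurent polynomial.
\item[(c)] $\cP_r$ contains $p_1,\dots,p_r$, and agrees with $H$ outside a compact set.
\item[(d)] $\Theta_r\omega_r=0$ on $\cP_r$, and $v(p_i)\omega_r(p_i)=\tau_i\eps_i(v)$ for every row $v$.
\item[(e)] $\det\Theta_r$ vanishes on a neighborhood of $W_r$ in $\cP_r$. At each point of $W_r$ its $r$ partial derivatives are
nonzero and have a common sign.
\item[(f)] On setting $t_{r+1}=1$, the objects $\Theta_{r+1}$, $\cP_{r+1}$, $\omega_{r+1}$ become $\Theta_r\oplus I$, $\cP_r$,
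$\omega_r\oplus0$, compatibly with $\eps_1,\dots,\eps_r$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r=1$ take $\Theta_1=I-t_1A_1$, $\cP_1=\{p_1\}$, and the Perron eigenvector. Condition (e) holds because $\lambda_1$ is a simple
eigenvalue. Now suppose the data are given for $r$, and write $z=t_{r+1}$.

\smallskip
\emph{Step 1: matching the presentations at $\one$.} The matrices $\Theta_r(\one)$ and $I-A_{r+1}$ present $G$, by surjections
$\pi:\Z^a\to G$ and $\pi':\Z^b\to G$ which come from (a) and from $\xi_{r+1}$. Each of the maps $(u,v)\mapsto\pi u$ and
$(u,v)\mapsto\pi'v$ differs from $(u,v)\mapsto\pi u+\pi'v$ by an automorphism of $\Z^{a+b}$. Also, two square integer matrices with the
same row lattice differ by left multiplication by an invertible matrix. So, after replacing $\Theta_r$ by $\Theta_r\oplus I_b$ and
$\omega_r$ by $\omega_r\oplus0$, we can find $P,Q\in{\rm GL}_{a+b}(\Z)$ such that
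$$\Psi(z)=P\,\big(I_a\oplus(I-zA_{r+1})\big)\,Q$$
satisfies $\Psi(1)=\Theta_r(\one)$, and such that the resulting identification of the cokernel of $\Psi$ with $M_{r+1}$ is compatible
with the maps to $G$. The polynomial $\det\Psi$ has constant term $\pm1$, and has a simple zero at $\lambda_{r+1}^{-1}$.

\smallskip
\emph{Step 2: the matrix.} Recall that $\partial\det\Theta=\tr(\adj(\Theta)\,\partial\Theta)$. So $\adj\Theta_r$ is nonzero on $W_r$,
and $\adj\Psi$ is nonzero at $\lambda_{r+1}^{-1}$. Put
$$D=\frac{\partial\det\Theta_r}{\partial t_1}\Big(\sum_{i\leq r}(t_i-1)^2\Big)(\adj\Theta_r)^{T},$$
and let $D'$ be an integer matrix for which $\tr(\adj(\Psi)D')$ has the sign of $(\det\Psi)'$ at $\lambda_{r+1}^{-1}$. Let $k>2$ exceed
every exponent occurring in $\Theta_r$ and $D$. For a positive integer $C$ define
\begin{align*}
\Theta_{r+1}={}&\Theta_r+\Psi(z)-\Psi(1)+C(z-1)D+C(z-1)^2\sum_{i\leq r}(t_i-1)D'\\
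&+\sum_{i\leq r}\Big((z-1)(t_i-1)^k+(t_i-1)(z-1)^{k+i}\Big)I .
\end{align*}
This matrix equals $\Theta_r$ when $z=1$, and equals $\Psi(z)$ when $t_1=\dots=t_r=1$. This defines the maps $\eps_i$ and proves (a). It
also proves (b) for substitutions with $z=1$, and for the substitution $t_1=\dots=t_r=1$.

If the remaining variable is $t_i$ and $z\neq1$, then the leading coefficient of $\Theta_{r+1}$ is $(z-1)I$. If the remaining variable is
$z$, and $i$ is the largest index with $t_i\neq1$, then the leading coefficient is $(t_i-1)I$. So (b) holds in all cases.

Let $W=W_r\cup\{p_{r+1}\}$. On $W_r$ the derivatives of $\det\Theta_{r+1}$ with respect to $t_1,\dots,t_r$ are those of $\det\Theta_r$.
The derivative with respect to $z$ is
$$C\,\frac{\partial\det\Theta_r}{\partial t_1}\Big(\sum_{i\leq r}(t_i-1)^2\Big)\tr\big(\adj\Theta_r\,(\adj\Theta_r)^T\big)$$
plus a term independent of $C$. The last two factors are positive on $W_r$; note that $\one\notin\cP_r$, since $\one$ and $p_1$ lie on the
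same axis. At $p_{r+1}$ the derivative with respect to $z$ is $(\det\Psi)'$, and the derivative with respect to $t_i$ is
$C(z-1)^2\tr(\adj(\Psi)D')$ plus a term independent of $C$. As $W$ is compact, we can fix $C$ so large that at each point of $W$ all
$r+1$ derivatives are nonzero and have a common sign.

\smallskip
\emph{Step 3: the front.} Let $Z\subseteq\R_{>0}^{r+1}$ be the zero set of $\det\Theta_{r+1}$, and put
$$Y_m=\cP_r\cup\{x\in Z\mid {\rm dist}(x,W)\leq1/m\}\cup\{x\in H\mid \|x\|\geq m\}.$$
We claim that some $Y_m$ is spacelike. If not, then along a subsequence there are distinct $x^m,y^m\in Y_m$ such that
$(x^m-y^m)/\|x^m-y^m\|$ converges to a vector $v\neq0$ with no positive coordinate.

The sum of the coordinates is bounded on $Y_1$, and vanishes on $Y_1$ outside a compact set. So if $(x^m)$ or $(y^m)$ were unbounded we
would get $\sum v_i=0$, which is false. We may thus assume that $x^m\to x$ and $y^m\to y$, where $x,y\in\cP_r\cup\{p_{r+1}\}$ and $x\leq y$
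in each coordinate.

Suppose $x\neq y$. The two points cannot both lie in $\cP_r$, and comparing last coordinates gives $x=p_{r+1}$. Then
$y\geq\one\geq p_1$ and $y\neq p_1$, which is impossible as $y,p_1\in\cP_r$. So $x=y$. If $x\notin W$, then $x^m,y^m\in\cP_r$ for large
$m$, contrary to $\cP_r$ being spacelike. If $x\in W$, then $x^m,y^m\in Z$ for large $m$, by (e). In that case $v$ is orthogonal to the
gradient of $\det\Theta_{r+1}$ at $x$, contrary to the choice of $C$. The claim is proved.

By Lemma \ref{McShane} there is a front $\cP_{r+1}$ containing this $Y_m$. A front meets each line parallel to an axis only once. Hence
$\cP_{r+1}$ satisfies (c) and meets the hyperplane $z=1$ exactly in $\cP_r$; and, by the implicit function theorem, it coincides with $Z$
near $W$.

\smallskip
\emph{Step 4: the column.} Let $O\subseteq Z$ be an open neighborhood of $W$ in $\cP_{r+1}$ on which the sign condition of Step 2 holds.
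On $O$ the kernels of $\Theta_{r+1}$ form a line bundle. The column $\omega_r$, together with the column at $p_{r+1}$ which represents
$\tau_{r+1}\eps_{r+1}$, is a section of this bundle over a closed subset of $O$. Extend it to $O$ by Tietze's theorem, and multiply by a
function with compact support in $O$ which is $1$ on $W$. The result $\omega_{r+1}$ satisfies (d), (e) and (f).
\end{proof}

We remark that the common sign in (e) may vary from one component of $W_r$ to another, since $\omega_r$ is allowed to vanish in between.
This is why no condition on $\det(PQ)$ is needed in Step 1, and hence no condition on the signs of the numbers $\det(I-A_i)$.

\begin{proof}[Proof of Theorem \ref{Modules}]
\emph{Functions on $\cP_r$.} For each $i\leq r$, omitting $t_i$ identifies $\cP_r$ with the space $X$ of Section \ref{search} for
$\Delta=\Gamma_{r,i}$. The function $t_i$ equals $\prod_{j\neq i}t_j^{-1}$ outside a compact set, so $t_i\gg0$ by Lemma
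\ref{functions}(4). Thus every quotient of nonzero elements of $\N[\Gamma_r]$ is $\gg0$, whichever variable is omitted. It follows that the
topology, the ring $\cF$ and the relation $\gg$ do not depend on $i$.

Put $c_i=t_i+t_i^{-1}-2$ and
$$g_r=\sum_{i<j\leq r}c_ic_j\in\Z[\Gamma_r].$$
This function is nonnegative and vanishes exactly on the coordinate axes, so its zeros on $\cP_r$ are $p_1,\dots,p_r$. When a point of $H$
tends to infinity, so do the two largest of the numbers $c_i$. So for $r\geq2$, outside a compact subset of $\cP_r$, the function $g_r$
lies between two positive multiples of $\sum_{i<j}(c_i+2)(c_j+2)\in\N[\Gamma_r]$.

Let $\cF^0$ consist of the $f\in\cF$ which vanish near $p_1,\dots,p_r$. Given such an $f$, choose $b\geq0$ in $C_c(\cP_r)$ with $bf=0$ and
all $b(p_i)>0$. Then $g_r+b\gg0$, so $f/g_r=f/(g_r+b)$ lies in $\cF^0$. Hence $\cF^0$ is a module over $\Z[\Gamma_r][1/g_r]$. (For $r=1$
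both are zero.)

\smallskip
\emph{The module.} By (d), the formula $\tau(v)=v\omega_r$ defines a $\Z[\Gamma_r]$-linear map $\cA_r\to C_c(\cP_r)$. For a countable subset
$\cD_r$ of $\cF^0\cap(\bA+C_c(\cP_r))$, to be chosen next, let $\cB_r$ be the free $\Z[\Gamma_r][1/g_r]$-module on $\cD_r$. Put
$$\cG_r=\cA_r\oplus\cB_r .$$
We extend $\tau$ by the tautological map $\cB_r\to\cF^0$, and we extend $\eps_i$ by zero. Then $(\tau y)(p_i)=\tau_i\eps_i(y)$ for all
$y\in\cG_r$.

We put two kinds of functions into $\cD_r$. First, let $\rho\in\bA$ and $q\in\bP$. For $a=\sum_i(t_i-1)a_i\in\cA_r$ we have
$(\tau a)(p_i)=(\lambda_i^{-1}-1)\tau_i\eps_i(a_i)$. So we can choose $a$ with $|\rho-\tau a|<q$ at each $p_i$. Let $b:\cP_r\to[0,1]$ be
continuous, equal to $1$ near each $p_i$, and compactly supported in the set where this inequality holds. We put
$f=(1-b)(\rho-\tau a)$ into $\cD_r$, and note that $|\tau a+f-\rho|\leq q$. Doing this for all $\rho$ and $q$ makes $\tau(\cG_r)$ dense in
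$\cF$.

Second, for each $f=\rho+c\in\cD_{r-1}$ we put into $\cD_r$ an extension $\tilde f$ of $f$ to $\cP_r$. To find one, use the coordinates
$t_2,\dots,t_r$, extend $\rho$ so that it does not depend on $t_r$, and extend $c$ with compact support. Then multiply by $1-b$, where
$b\in C_c(\cP_r)$ is $1$ near each $p_i$ and $bf=0$ on $\cP_{r-1}$.

\smallskip
\emph{Verification.} Let $\cM_r=\cG_r^+$. Fix $i\leq r$ and put $\Delta=\Gamma_{r,i}$. By (b), for every prime ideal $\mathfrak p$ of
$\Z[\Delta]$, including $0$, multiplication by $\Theta_r$ is injective on rows over $(\Z[\Delta]/\mathfrak p)[t_i^{\pm1}]$. Hence
${\rm Tor}_1^{\Z[\Delta]}(\cA_r,\Z[\Delta]/\mathfrak p)=0$ for all $\mathfrak p$, and $\cA_r$ is flat over the noetherian ring $\Z[\Delta]$.
The module $\cB_r$ is clearly flat. So Corollary \ref{quotients} applies to $\cG_r$, and (1) follows.

The element $g_r$ lies in the ideal generated by the $t_j-1$ with $j\neq i$, and it acts invertibly on $\cB_r$. So $\eps_i$ identifies
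$\cG_r/\sum_{j\neq i}(t_j-1)\cG_r$ with $M_i$. Now Corollary \ref{quotients}(2), with $\Delta'=\Delta$ and $X'=\{p_i\}$, gives (2).
Statement (3) is part of (a).

Setting $t_{r+1}=1$ in $g_{r+1}$ gives $g_r$. So (f) and the assignment $f\mapsto\tilde f$ define a $\Z[\Gamma_r]$-linear map
$\iota:\cG_r\to\cG_{r+1}/(t_{r+1}-1)\cG_{r+1}$. It commutes with $\eps_1,\dots,\eps_r$, and with $\tau$ restricted to $\cP_r$. By Corollary
\ref{quotients}(2), with $\Delta=\Gamma_{r+1,1}$ and $\Delta'=\langle t_{r+1}\rangle$, it carries $\cM_r$ into the submonoid
$\cM_{r+1}/\langle t_{r+1}\rangle$. This proves (4).
\end{proof}

\section{The main theorem}\label{maintheorem}

Each module $\cM_r$ can be realized by an algebra in $r$ ways, one for each choice of a distinguished variable. We describe these
realizations first, and then intertwine them.

\begin{lemma}\label{model}
Let $i\leq r$ and $\Delta=\Gamma_{r,i}$. There is a $\Delta$-graded ultramatricial algebra $U$ with $V^{\Delta}(U)=\cM_r$, in which every
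finite list of elements of $\cM_r$ is represented by orthogonal neutral idempotents. Moreover, $U$ has a graded automorphism $\alpha$ which
induces multiplication by $t_i$.
\end{lemma}
\begin{proof}
If $B$ is graded matricial, then any linear map from $V^{\Delta}(B)$ to a finitely generated free $\N[\Delta]$-module is induced by a block
diagonal homomorphism to another graded matricial algebra. So Theorem \ref{Modules}(1) gives a graded ultramatricial algebra with monoid
$\cM_r$. Let $U$ be the algebra of finitary matrices over it, graded by giving infinitely many indices each degree in $\Delta$. Then every
class is represented by a neutral idempotent orthogonal to any given one.

The automorphism comes from the graded form of Elliott's argument (\cite{Hz2}, Chapter 5), which we recall. Let $C\subseteq B$ be graded
matricial. Every linear map $\kappa:V^{\Delta}(B)\to\cM_r$ is induced by a graded homomorphism $B\to U$, by \eqref{shift}. Two graded
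homomorphisms $C\to U$ which induce the same map are conjugate by a neutral unit in a large corner of $U$, since $\cM_r$ is cancellative.
So a graded homomorphism on $C$ which is compatible with $\kappa$ extends to one on $B$ which induces $\kappa$. Applying this alternately
to $t_i$ and $t_i^{-1}$, along an exhausting chain of graded matricial subalgebras, produces $\alpha$ and its inverse.
\end{proof}

Let $T=U[u^{\pm1};\alpha]$, with $ubu^{-1}=\alpha(b)$. We grade $T$ by $\Gamma_r$, giving $u$ the degree $t_i$. By \eqref{shift}, the natural
map $\cM_r\to V^{\Gamma_r}(T)$ is $\N[\Gamma_r]$-linear. Note also that $V(U)=\cM_r/\Delta=M_i^+$.

\begin{definition}
Let $C\subseteq B$ be graded matricial subalgebras of $U$ with $\alpha(C)\subseteq B$. The \emph{stage} $P(C,B)$ is the algebra with identity
$1_B$ generated by $B$ and elements $x,y$, of degrees $t_i$ and $t_i^{-1}$, subject to
$$x=\alpha(1_C)x1_C,\quad y=1_Cy\alpha(1_C),\quad yx=1_C,\quad xcy=\alpha(c)\quad(c\in C).$$
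For a neutral idempotent $e\in B$ we write $\ell(e)$ for its class in $\cM_r$.
\end{definition}

We use three properties of stages. First, they form a direct system under $x\mapsto x1_C$, $y\mapsto1_Cy$. The limit is $T$, with $x$ mapping
to $u1_C$; in particular $B$ embeds in $P(C,B)$. Second, choose one diagonal matrix unit $f$ in each factor of $C$. Then $P(C,B)$ is obtained
from $B$ by adjoining, for each $f$, a universal isomorphism $xf$ between the projective modules generated by $f$ and $\alpha(f)$. Indeed, $x$
is recovered as the sum of the elements $\alpha(e_{k1})(xf)e_{1k}$, where the $e_{kl}$ are the matrix units of the factor with $e_{11}=f$.
Third, Bergman's theorem (\cite{B}, Theorem 5.2) says that adjoining a universal isomorphism between two nonzero finitely generated projective
modules changes $V$ only by identifying their classes. Hence
\begin{equation}\label{Bergman}
V(P(C,B))=V(B)\big/\big([f]=[\alpha(f)]\big).
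\end{equation}

We regard a $\Gamma_{r+1}$-graded algebra as $\Gamma_r$-graded by setting $t_{r+1}=1$. The \emph{$i$-th grading} of a $\Gamma_r$-graded algebra,
for $i\leq r$, is the $\Z$-grading by the exponent of $t_i$.

\begin{theorem}\label{OneAlgebra}
There is a purely infinite simple algebra $R$, with compatible $\Gamma_r$-gradings for all $r$, and a homomorphism $\nu:V(R)\to G$ which is a
bijection on the nonzero elements, such that for every $i$:
\begin{enumerate}
\item the $i$-th grading is strong, and its zero component is ultramatricial;
\item for this grading there is an isomorphism $V^{\Z}(R)\cong M_i^+$ of $\N[t^{\pm1}]$-modules, under which forgetting the grading and applying
$\nu$ becomes $\xi_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose integers $i(n)\leq n$ so that each positive integer occurs infinitely often. Let $U_n$, $\alpha_n$, $T_n$ be given by Lemma \ref{model}
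for $r=n$ and $i=i(n)$.

\smallskip
\emph{Step 1: the direct system.} We choose stages $P_n=P(C_n,B_n)$ of $T_n$, and $\Gamma_{n-1}$-graded homomorphisms $P_{n-1}\to P_n$. As soon as
$P_m$ is chosen we fix, for each $i\leq m$, a sequence which spans the zero component of its $i$-th grading. We also fix an enumeration of each
$M_i^+$. Writing $i=i(n)$, we require the following.
\begin{enumerate}
\item[(i)] Each diagonal matrix unit $e$ of $B_{n-1}$ is mapped to a neutral idempotent $e'$ of $B_n$, and $\ell(e')$ represents
$\iota\ell(e)\in\cM_n/\langle t_n\rangle$.
\item[(ii)] For $i\leq m<n$, the first $n$ terms of the $i$-th spanning sequence of $P_m$ are mapped into $B_n$.
\item[(iii)] If $m<n$ and $i(m)=i$, then $B_m$ is mapped into $C_n\cap\alpha_n(C_n)$, and the maps $K_0(B_m)\to K_0(B_n)$ and
$K_0(B_m)\to K_0(U_n)$ have the same kernel.
\item[(iv)] The first $n$ elements of $M_i^+=V(U_n)$ come from $V(B_n)$.
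\end{enumerate}

For $n=1$ only (iv) is relevant. Given $P_{n-1}$, consider the $\N[\Gamma_{n-1}]$-linear map
$$\kappa:\cM_{n-1}\stackrel{\iota}{\longrightarrow}\cM_n/\langle t_n\rangle\longrightarrow V^{\Gamma_{n-1}}(T_n).$$
By Lemma \ref{model} there are orthogonal neutral idempotents $e'\in U_n$ with the classes prescribed in (i). By \eqref{shift}, the assignment
$e\mapsto e'$ extends to a $\Gamma_{n-1}$-graded homomorphism $B_{n-1}\to T_n$. It sends each neutral idempotent $f$ to one of class
$\kappa\ell(f)$. Since $\ell(\alpha_{n-1}(f))=t_{i(n-1)}\ell(f)$, a second use of \eqref{shift} provides images for the universal isomorphisms.
So we have a $\Gamma_{n-1}$-graded homomorphism $P_{n-1}\to T_n$.

Now $P_{n-1}$ has a finite homogeneous presentation, and $T_n$ is the direct limit of its stages. So this homomorphism lifts to a stage in which
(i) holds. The zero component of the $i$-th grading of $T_n$ is $U_n$, so the finitely many elements concerned in (ii), and a basis of each $B_m$
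concerned in (iii), have their images in $U_n$. The kernels in (iii) are finitely generated. Hence (ii), (iii) and (iv) hold in all sufficiently
large stages, and we let $P_n$ be one of these.

Let $R=\varinjlim P_n$. For each $r$ this is a limit of $\Gamma_r$-graded algebras and homomorphisms, so $R$ is $\Gamma_r$-graded. Every neutral
idempotent of $B_m$ is equivalent, by neutral elements, to a sum of diagonal matrix units. So (i), Theorem \ref{Modules}(4) and induction give:

\smallskip
$(\dagger)$ \emph{For $m<n$, the image in $P_n$ of a neutral idempotent $e\in B_m$ is equivalent, by elements of trivial $\Gamma_m$-degree, to a
neutral idempotent $e'\in B_n$ with $\eps_j\ell(e')=\eps_j\ell(e)$ for all $j\leq m$.}

\smallskip
\emph{Step 2: the $i$-th grading.} Fix $i$, use the $i$-th grading, and let $m$ and $n$ range over the integers with $i(m)=i(n)=i$. By (ii) and
(iii), $R_0=\varinjlim B_n$, so $R_0$ is ultramatricial. The images $e$ of the elements $1_{B_m}$ are local units for $R$. By (iii), in a later
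stage we have $e=(ey)(xe)=(ex)(ye)$. So the grading is strong.

Let $\mu_n:V(B_n)\to V(U_n)=M_i^+$ be the natural map. It sends a neutral idempotent $e$ to $\eps_i\ell(e)$. The equivalences in $(\dagger)$ have
degree zero, so their images in $T_n$ lie in $U_n$. Hence the maps $\mu_n$ are compatible, and they define
$$\mu:V^{\Z}(R)=V(R_0)\to M_i^+ .$$
This map is injective by (iii) and surjective by (iv). For an idempotent $e\in C_n$ we have $t[e]=[\alpha_n(e)]$, both in $V^{\Z}(R)$ and in
$V(U_n)$. So $\mu$ commutes with $t$.

\smallskip
\emph{Step 3: the monoid $V(R)$.} The map $\xi_1\eps_1:\cM_n\to G$ is $\Gamma_n$-invariant. So by \eqref{Bergman} the rule
$[e]\mapsto\xi_1\eps_1\ell(e)$ defines a homomorphism $V(P_n)\to G$ for every $n$. These are compatible by $(\dagger)$, and they define
$\nu:V(R)\to G$. By Theorem \ref{Modules}(3), the composite
$$M_i^+/\Z\longrightarrow V(R)\stackrel{\nu}{\longrightarrow}G$$
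is induced by $\xi_i$. It is a bijection on nonzero elements, by Proposition \ref{Basicprops}(2). The first map is surjective by
\eqref{Bergman}, and it sends nonzero elements to nonzero elements. So $\nu$ is a bijection on nonzero elements as well.

\smallskip
\emph{Step 4: pure infiniteness.} By Step 3, each nonzero finitely generated projective module contains every other one as a proper direct
summand. So it suffices to show that, for $a\neq0$, some product $bab'$ is a nonzero idempotent. We use the first grading. It is strong and $R_0$
is von Neumann regular, so we may assume that $a=eae$, where $e=a_0$ is a nonzero idempotent.

Let $k>0$. The right ideal $a_kR_{-k}\subseteq eR_0$ is a homomorphic image of $eR_{-k}$, which has class $t^k[e]$. Since
$\tau_1(t^k[e])<\tau_1[e]$, this right ideal is a proper direct summand of $eR_0$. So there is a nonzero idempotent $f\in eR_0e$ with
$fa_kR_{-k}=0$, and then $fa_k=0$. Symmetrically, for $k<0$ there is such an $f$ with $a_kf=0$. Replacing $a$ by $faf$ removes the component of
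degree $k$. After finitely many steps we are left with a nonzero idempotent.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{Main}
Let $K$ be any field. For each admissible graph $E$ there is a locally inner automorphism $\theta_E$ of $L(E)_0$ such that the algebras
$\widetilde L(E)=L^{\theta_E}(E)$ have the following properties. Each $\widetilde L(E)$ is purely infinite simple, with
$(K_0(\widetilde L(E)),[1])\cong(K_0(L(E)),[1])$. For all admissible $E$ and $F$:
\begin{enumerate}
\item $\widetilde L(E)\cong\widetilde L(F)$ if and only if $(K_0(L(E)),[1])\cong(K_0(L(F)),[1])$;
\item $\widetilde L(E)$ and $\widetilde L(F)$ are Morita equivalent if and only if $K_0(L(E))\cong K_0(L(F))$;
\item $\widetilde L(E)$ and $\widetilde L(F)$ are graded isomorphic if and only if there is an isomorphism
$K_0^{\rm gr}(L(E))\cong K_0^{\rm gr}(L(F))$ of ordered $\Z[t^{\pm1}]$-modules which preserves $[1]$.
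\end{enumerate}
\end{theorem}
\begin{proof}
Fix a group $G$ in each isomorphism class which occurs as a $K_0$ group, and fix a representative of each orbit of ${\rm Aut}(G)$ on $G$. Among
the admissible graphs with $K_0\cong G$, choose one for each isomorphism class of the pair $(V^{\Z}(L(E)),[L(E)])$, and list the chosen graphs as
$E_1,E_2,\dots$. Let $A_i$ and $p(i)$ be the matrix and the integer attached to $E_i$ by Proposition \ref{Basicprops}. Choose $\xi_i$ so that the
induced isomorphism $K_0(L(E_i))\to G$ takes $[1]$ to one of the orbit representatives, say $g_i$. Let $R$ be given by Theorem \ref{OneAlgebra}.

Give $R$ its $i$-th grading, and then multiply all degrees by $p=p(i)$. A graded module for the new grading is the direct sum of $p$ submodules,
according to the residue of the degree modulo $p$. So for the new grading
$$V^{\Z}(R)\cong M_i^+\oplus tM_i^+\oplus\dots\oplus t^{p-1}M_i^+\cong V^{\Z}(L(E_i)).$$
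Let $Q_i$ be the graded projective module which corresponds to $[L(E_i)]$, and let $S_i=\End_R(Q_i)$, with its natural grading.

The class $[L(E_i)]$ is an order unit of the monoid $V^{\Z}(L(E_i))=V(L(E_i)_0)$. So every finitely generated graded projective $R$-module, and in
particular every shift of $Q_i$, is a graded direct summand of a finite sum of copies of $Q_i$. It follows that $S_i$ is strongly graded and
graded Morita equivalent to $R$, and that
$$(V^{\Z}(S_i),[S_i])\cong(V^{\Z}(L(E_i)),[L(E_i)]).$$
The zero component of $S_i$ is a product of $p$ corners of matrix rings over $R_0$, so it is ultramatricial. By Lemma \ref{recognize}, for every
admissible $E$ with the same graded invariant as $E_i$ there is a locally inner $\theta_E$ such that $L^{\theta_E}(E)$ is graded isomorphic to
$S_i$. This defines the automorphisms $\theta_E$, and proves (3).

Each $S_i$ is Morita equivalent to $R$. So it is purely infinite simple \cite{AGP}, and $(K_0(S_i),[1])\cong(G,\nu[Q_i])=(G,g_i)$. This proves (2)
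and the ``only if'' part of (1).

Finally, suppose that $(K_0(L(E_i)),[1])\cong(K_0(L(E_j)),[1])$. Then $g_i=g_j$, by the choice of the maps $\xi_i$. Since $\nu$ is injective on
nonzero elements, $Q_i$ and $Q_j$ are isomorphic as ungraded $R$-modules. Therefore $S_i\cong S_j$.
\end{proof}

\section{Applications and a question about the twists}\label{applications}

The twists in Theorem \ref{Main} can be made as small as we please.

\begin{corollary}
For each admissible $E$ let a finite subset $X_E$ of $L(E)_0$ be given. Then in Theorem \ref{Main} we can take $\theta_E$ to fix $X_E$ pointwise.
\end{corollary}
\begin{proof}
Composing $\theta_E$ with an inner automorphism does not change the isomorphism class of the bimodule which defines $L^{\theta_E}(E)$. As
$\theta_E$ is locally inner, some such composite fixes $X_E$.
\end{proof}

\begin{example}
The Cuntz splice $L_{2-}$ is the Leavitt path algebra of the graph with adjacency matrix
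$$\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix}.$$
Both $L_2$ and $L_{2-}$ have $K_0=0$, while $\det(I-A_E)$ is $-1$ for the first and $1$ for the second. By Theorem \ref{Main}, over every field
some twist of $L_2$ is isomorphic to some twist of $L_{2-}$. In fact there is a single algebra $B[t_+,t_-;\phi]$, where
$B=\varinjlim{\rm M}_{2^n}(K)$ and $\phi$ is an isomorphism onto a corner of normalized rank $1/2$, which is isomorphic to a twist of $L(E)$ for
every admissible $E$ with $K_0(L(E))=0$.
\end{example}

The twists cannot all be omitted from Theorem \ref{Main}, because statement (3) fails for the untwisted algebras \cite{BD}. Our construction gives
no control over the number of generators of $\widetilde L(E)$, and we leave open whether the twists in Theorem \ref{Main} can be chosen so that
these algebras are finitely generated.

\end{document}
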